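\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}

\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\uq}{\bar{u}_q}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rep}{Rep}

\title{The Steinberg representation via complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Negron's theorem on quantum groups at roots of unity of any order. The theorem says that $\Rep(G_q)$ is Frobenius with enough projectives, that the Steinberg representation is projective, and that restriction to the small quantum group preserves and detects projectivity. The weight spaces of a $G_q$-representation whose weights are divisible by $l$ carry an action of a classical semisimple Lie algebra. Taking invariants for this action is exact, by Weyl's theorem, and we show directly that this functor is represented by the tensor square of the Steinberg representation.
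\end{abstract}

\maketitle

\section{Introduction}

Fix a semisimple algebraic group $G$ over an algebraically closed field $k$ of characteristic $0$, and a root of unity $q$. This text concerns projective and injective objects in the category $\Rep(G_q)$ of integrable, character graded representations of Lusztig's divided power algebra, and in its subcategory $\rep(G_q)$ of finite-dimensional objects.

At odd order $q$, the subject goes back to Parshall-Wang and Andersen-Polo-Wen \cite{pw91,apw91,apw92}. Negron \cite{negron} treated all orders, and our purpose is to give a simpler proof of his main results \cite[Theorems 10.12 and 11.3]{negron}. To state them, take
\[
l_\gamma=\opn{ord}q^{(\gamma,\gamma)},\qquad \rho_l=\tfrac12\sum_{\gamma\in\Phi^+}(l_\gamma-1)\gamma,\qquad \St=L(\rho_l).
\]

\begin{theoremA}[\ref{thm:frobenius}, \ref{thm:steinberg}]
Let $G$ be semisimple and $q$ be of any finite order.
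\begin{enumerate}
\item Both $\Rep(G_q)$ and $\rep(G_q)$ have enough projectives and enough injectives.
\item The inclusion $\rep(G_q)\to\Rep(G_q)$ preserves and detects projectives and injectives.
\item Both categories are Frobenius, i.e.\ their projectives and injectives coincide.
\item If $G$ is simply-connected, then $\St$ is projective and injective in $\Rep(G_q)$.
\end{enumerate}
\end{theoremA}

The second result involves the ``smallest quantum algebra'' $\uq$ of \cite{negron}. This is a form of the small quantum group which is defined at every $q$ (cf.\ \cite{ag03}).

\begin{theoremA}[\ref{thm:restriction}]
The category $\Rep(\uq)$ is Frobenius, and a $G_q$-representation is projective (equivalently, injective) exactly when its restriction to $\uq$ is. For simply-connected $G$, the restriction of $\St$ to $\uq$ is simple, projective, and injective.
\end{theoremA}

\subsection{The method}

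The proof in \cite{negron} starts at the small quantum group and works upward. It employs quantum Frobenius, several induction functors, and a normality theorem which is checked type by type at low order $q$. Another known route to the first theorem passes through the strong linkage principle \cite{andersen03}. We assume none of these, and work downward from the big quantum group. Consider the functor
\[
\Gamma(V)=\{v\in V_0:\ E_\alpha^{(l_\alpha)}v=F_\alpha^{(l_\alpha)}v=0\text{ for all simple }\alpha\}.
\]
Up to signs, the operators $E_\alpha^{(l_\alpha)}$ and $F_\alpha^{(l_\alpha)}$ define an action of a semisimple Lie algebra on a sum of weight spaces in $V$, and $\Gamma(V)$ is the space of invariants. So $\Gamma$ is exact. On the other hand $\Gamma$ is represented by $S\ot S$, where $S$ is the Weyl module of highest weight $\rho_l$. Thus $S\ot S$ is projective. The first theorem, including the equality $S=\St$, then follows by formal arguments, with no reference to the small quantum group.

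For the second theorem we show that $\St\ot\St$ restricts to a summand of the regular $\uq$-module, and we deduce normality by counting dimensions. Our arguments are the same in all Dynkin types and at all orders. Section \ref{sect:history} records the sources of the ideas involved.

\section{Quantum group conventions}

We follow the notation of \cite[\S 3]{negron}, and collect the textbook facts which we use.

\subsection{Root data and parameters}

Let $Q\subseteq X\subseteq P$ be the root, character, and weight lattices for $G$. Let $\Delta\subseteq\Phi^+\subseteq\Phi$ be the simple roots, positive roots, and roots. The Weyl group $\msc{W}$ has simple reflections $\sigma_\alpha$ and longest element $w_0$.

Formally, $q$ is a symmetric $\msc{W}$-invariant bicharacter on $P$, valued in roots of unity, which satisfies $q(\alpha,\lambda)=q_\alpha^{\langle\lambda,\alpha^\vee\rangle}$ for $\alpha\in\Delta$ and certain scalars $q_\alpha$. Different almost-simple factors may carry different parameters. We have $l_\gamma=\opn{ord}q(\gamma,\gamma)$, so that $l_\alpha=\opn{ord}(q_\alpha^2)$. Since $l_\gamma$ is constant on $\msc{W}$-orbits,
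\begin{equation}\label{eq:rho}
\sigma_\alpha\rho_l=\rho_l-(l_\alpha-1)\alpha\quad\text{and}\quad w_0\rho_l=-\rho_l.
\end{equation}

\subsection{Representations}

Let $U_q$ be the divided power algebra, with generators $E_\alpha^{(n)}$, $F_\alpha^{(n)}$, $K_\alpha^{\pm1}$. Its coproduct is specialized from the one with
\[
\Delta(E_\alpha)=E_\alpha\ot1+K_\alpha\ot E_\alpha,\qquad \Delta(F_\alpha)=F_\alpha\ot K_\alpha^{-1}+1\ot F_\alpha.
\]
It has a triangular decomposition, and $E_\alpha^{(n)}\mapsto F_\alpha^{(n)}$ defines an algebra isomorphism $U_q^+\cong U_q^-$. We abbreviate
\[
e_\alpha=E_\alpha^{(l_\alpha)},\qquad f_\alpha=F_\alpha^{(l_\alpha)}.
\]

A \emph{weight module} is a $P$-graded $U_q$-module on which the toral subalgebra acts through the grading in the standard way. In particular $K_\alpha$ acts on $V_\lambda$ as $q(\alpha,\lambda)$. It is \emph{integrable} if each vector is killed by all $E_\alpha^{(n)}$ and $F_\alpha^{(n)}$ with $n$ large. The category $\Rep(G_q)$ consists of the integrable weight modules with weights in $X$. Each such module is the union of its finite-dimensional submodules \cite[\S 31.2]{lusztig93}.

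\begin{enumerate}
\item[(Q1)] For $\alpha\neq\beta$, the elements $E_\alpha^{(a)}$ and $F_\beta^{(b)}$ commute. For $v$ of weight $\lambda$,
\begin{equation}\label{eq:comm}
E_\alpha^{(a)}F_\alpha^{(b)}v=\sum_{t=0}^{\min(a,b)}\qbinom{a-b+\langle\lambda,\alpha^\vee\rangle}{t}_{q_\alpha}F_\alpha^{(b-t)}E_\alpha^{(a-t)}v.
\end{equation}
See \cite[\S 23.1.3]{lusztig93}.

\item[(Q2)] For $0\leq r<l_\alpha$ and $s\geq0$, the element $E_\alpha^{(r+sl_\alpha)}$ is a nonzero multiple of $E_\alpha^re_\alpha^s$ \cite[Lemma 34.1.2]{lusztig93}. So $U_q^+$ is generated by the $e_\alpha$ and those $E_\alpha$ with $l_\alpha>1$. The same holds for the $F$'s.

\item[(Q3)] By the higher Serre relations \cite[Corollary 7.1.7]{lusztig93}, the product $F_\alpha^{(n)}F_\beta^{(m)}$ lies in $\sum_{n'\geq n-3m}U_q^-F_\alpha^{(n')}$.

\item[(Q4)] The braid automorphisms $T_w$ of $U_q$ are implemented, on each integrable module $V$, by invertible operators which satisfy $T_w(xv)=T_w(x)T_w(v)$ and $T_w(V_\lambda)=V_{w\lambda}$. These operators map each submodule onto itself \cite[Chapters 37, 41]{lusztig93}. In particular, the weights of $V$ are $\msc{W}$-stable.

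\item[(Q5)] The rigid tensor category $\rep(G_q)$ is braided \cite[Chapter 32]{lusztig93}. Thus $V\ot W\cong W\ot V$, and left and right duals are isomorphic.

\item[(Q6)] The simple objects are the highest weight modules $L(\lambda)$ with $\lambda\in X$ dominant \cite[\S 31.3]{lusztig93}. Each $L(\lambda)$ is a quotient of a specialization of the generic simple module. So $\dim L(\lambda)$ is at most the dimension of the classical simple module of highest weight $\lambda$ \cite{lusztig88}.
\end{enumerate}

\section{Frobenius contraction}

In this section we attach to each $G_q$-representation a representation of a classical Lie algebra, and conclude that $\Gamma$ is exact.

\subsection{The dual Lie algebra}

Take
\[
P^\ast=\{\lambda\in P:\ l_\alpha\text{ divides }\langle\lambda,\alpha^\vee\rangle\text{ for all }\alpha\in\Delta\},\qquad X^\ast=X\cap P^\ast.
\]
Equivalently, $\lambda\in P^\ast$ when $q(\alpha,\lambda)=\pm1$ for all simple $\alpha$. For simple $\beta$ we have $q(\alpha,l_\beta\beta)^2=q_\beta^{2l_\beta\langle\alpha,\beta^\vee\rangle}=1$. Hence the lattice $lQ$ spanned by the $l_\beta\beta$ lies in $X^\ast$, and the numbers
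\[
a_{\alpha\beta}=\frac{\langle l_\beta\beta,\alpha^\vee\rangle}{l_\alpha}=\frac{2(l_\alpha\alpha,l_\beta\beta)}{(l_\alpha\alpha,l_\alpha\alpha)}
\]
are integers. They form a Cartan matrix of finite type, and we let $\mfk{g}^\ast$ be the associated semisimple Lie algebra over $k$ (cf.\ \cite[\S 2.2.5]{lusztig93}). It has simple roots $l_\alpha\alpha$, Weyl group $\msc{W}$, roots $l_\gamma\gamma$ for $\gamma\in\Phi$, root lattice $lQ$, and weight lattice $P^\ast$.

\subsection{The contraction functor}

For $V$ in $\Rep(G_q)$ define
\[
V^\phi=\bigoplus_{\lambda\in X^\ast}V_\lambda.
\]

\begin{proposition}[{cf.\ \cite{mcgerty07}, \cite[\S 33.2]{lusztig93}}]\label{prop:contraction}
The space $V^\phi$ is naturally a locally finite $\mfk{g}^\ast$-module with weight spaces $V_\lambda$. On each weight space the Chevalley generators act as $\pm e_\alpha$ and $\pm f_\alpha$.
\end{proposition}

\begin{proof}
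We may assume $V$ is finite-dimensional. Let $h_\alpha$ act on $V_\lambda\subseteq V^\phi$ by the integer $r=\langle\lambda,\alpha^\vee\rangle/l_\alpha$, and put $\varepsilon_\alpha=q_\alpha^{l_\alpha^2}=\pm1$. The product formula for Gaussian binomials gives
\[
\qbinom{rl_\alpha}{t}_{q_\alpha}=0\ \text{ for }0<t<l_\alpha,\qquad \qbinom{rl_\alpha}{l_\alpha}_{q_\alpha}=\varepsilon_\alpha^{r+1}r.
\]
So (Q1) reads, on $V^\phi$,
\[
[e_\alpha,f_\beta]=\delta_{\alpha\beta}\,s_\alpha h_\alpha,\quad\text{where }s_\alpha=\varepsilon_\alpha K_\alpha^{l_\alpha}.
\]
The operator $s_\alpha$ is a sign on each weight space. It commutes with $e_\beta$ and $f_\beta$ up to the sign $q(l_\alpha\alpha,l_\beta\beta)$. This last sign is symmetric in $\alpha$ and $\beta$, and equals $1$ unless $\alpha$ and $\beta$ are distinct neighbors.

Color the Dynkin diagram black and white so that neighbors have different colors, and set
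\[
(e'_\alpha,f'_\alpha)=\begin{cases}(s_\alpha e_\alpha,\ f_\alpha)&\text{for $\alpha$ black,}\\ (e_\alpha,\ s_\alpha f_\alpha)&\text{for $\alpha$ white.}\end{cases}
\]
Then $[e'_\alpha,f'_\alpha]=h_\alpha$. For $\alpha\neq\beta$ we have $[e'_\alpha,f'_\beta]=0$. Indeed, a sign can only intervene when $\alpha$ is black and $\beta$ is white, and then
\[
[e'_\alpha,f'_\beta]=q(l_\alpha\alpha,l_\beta\beta)\,s_\alpha s_\beta\,[e_\alpha,f_\beta]=0.
\]
Also $[h_\alpha,h_\beta]=0$, $[h_\alpha,e'_\beta]=a_{\alpha\beta}e'_\beta$, and $[h_\alpha,f'_\beta]=-a_{\alpha\beta}f'_\beta$.

The Serre relations now hold automatically. The triple $(e'_\alpha,h_\alpha,f'_\alpha)$ makes $\End_k(V^\phi)$ into a finite-dimensional $\mfk{sl}_2$-module. For $\beta\neq\alpha$, the vector $e'_\beta$ has weight $a_{\alpha\beta}$ and is killed by $\opn{ad}f'_\alpha$. Hence $(\opn{ad}e'_\alpha)^{1-a_{\alpha\beta}}e'_\beta=0$. The argument for $f'_\beta$ is symmetric.
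\end{proof}

\begin{corollary}\label{cor:exact}
The functor $\Gamma(V)=\{v\in V_0:e_\alpha v=f_\alpha v=0\text{ for all }\alpha\in\Delta\}$ is exact on $\Rep(G_q)$.
\end{corollary}

\begin{proof}
We have $\Gamma(V)=(V^\phi)^{\mfk{g}^\ast}$. The functor $V\mapsto V^\phi$ is exact, and locally finite $\mfk{g}^\ast$-modules are semisimple by Weyl's theorem.
\end{proof}

\section{Projectives and the Steinberg representation}

We now represent $\Gamma$ by a finite-dimensional object, and deduce the first theorem.

\subsection{A Weyl module and its square}

Identify $U_q^-$ with the Verma module of highest weight $\rho_l$, and put
\[
S=U_q^-\Big/\sum_{\alpha\in\Delta}U_q^-f_\alpha,\qquad v_+=\text{the class of }1.
\]

\begin{lemma}\label{lem:S}
The space $S$ is a finite-dimensional quotient module of the Verma module. It contains a lowest weight vector $v_-$, of weight $-\rho_l$, for which $S=U_q^+v_-$ and all $e_\alpha v_-=0$.
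\end{lemma}

\begin{proof}
We have $\langle\rho_l,\alpha^\vee\rangle=l_\alpha-1$, and $\qbinom{a-1}{a}=0$ for $a\geq1$. So (Q1) shows that each $f_\alpha$ is a highest weight vector in the Verma module, and $S$ is a quotient module. By (Q2), $F_\alpha^{(n)}v_+=0$ for $n\geq l_\alpha$, and then (Q3) shows that $S$ is integrable. Its weights are therefore $\msc{W}$-stable, and so lie between $-\rho_l$ and $\rho_l$. Thus $S$ is finite-dimensional.

By (Q4), the vector $v_-=T_{w_0}v_+$ has weight $-\rho_l$ and generates $S$. So $S=U_q^+v_-$. Finally, $\sigma_\alpha$ sends the weight of $e_\alpha v_-$ to $-\rho_l-\alpha$, which is not a weight of $S$.
\end{proof}

Take
\[
\Pi=S\ot S,\qquad p=v_+\ot v_-\in\Pi.
\]
The weights of $\Pi$ lie in $2\rho_l+Q=Q$. So $\Pi$ is an object of $\rep(G_q)$, whether or not $G$ is simply-connected.

\begin{lemma}\label{lem:generate}
We have $p\in\Gamma(\Pi)$. If $B^\pm\subseteq U_q^\pm$ are graded subspaces with $B^+v_-=B^-v_+=S$, then $B^-B^+p=\Pi$.
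\end{lemma}

\begin{proof}
For $x\in U_q^+$ of degree $\nu$ and $y\in U_q^-$ of degree $-\nu$, the coproduct gives
\[
xp=K_\nu v_+\ot xv_-\quad\text{and}\quad yp=yv_+\ot K_\nu^{-1}v_-.
\]
So $p\in\Gamma(\Pi)$ and $B^+p=v_+\ot S$. For any $w\in S$ we also have
\[
y(v_+\ot w)\ \in\ yv_+\ot K_\nu^{-1}w+\sum_{\lambda>\rho_l-\nu}S_\lambda\ot S.
\]
Descending induction on $\lambda$ now shows $S_\lambda\ot S\subseteq B^-(v_+\ot S)$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 23.3.8]{lusztig93}}]\label{prop:represent}
Evaluation at $p$ is a natural isomorphism $\Hom_{G_q}(\Pi,V)\cong\Gamma(V)$. Consequently, $\Pi$ is projective in $\Rep(G_q)$.
\end{proposition}

\begin{proof}
Evaluation is injective since $p$ generates $\Pi$. For surjectivity, we first claim that
\begin{equation}\label{eq:bound}
\dim U_qv\leq\dim\Pi\quad\text{for every $V$ and every }v\in\Gamma(V).
\end{equation}
Give $E_\alpha^{(n)}$ and $F_\alpha^{(n)}$ height $n$. Filter $U_qv=U_q^-U_q^+v$ by the spans of the vectors $yxv$, where $y\in U^-_q$ and $x\in U^+_q$ have total height at most a given integer. By (Q1), moving an $E$ past an $F$ only introduces terms of smaller total height. So in the associated graded space the class of $yf_\alpha xv$ equals that of $yxf_\alpha v=0$. Also $yxe_\alpha v=0$. The associated graded space is therefore a quotient of
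\[
\Big(U_q^-\Big/\sum_\alpha U_q^-f_\alpha\Big)\ot\Big(U_q^+\Big/\sum_\alpha U_q^+e_\alpha\Big).
\]
Both factors have dimension $\dim S$, which proves \eqref{eq:bound}.

Given $v\in\Gamma(V)$, apply \eqref{eq:bound} to $(p,v)\in\Gamma(\Pi\oplus V)$. The subrepresentation generated by $(p,v)$ projects onto $\Pi$, and so does so isomorphically. It is thus the graph of a morphism $\Pi\to V$ which sends $p$ to $v$. Projectivity follows from Corollary \ref{cor:exact}.
\end{proof}

\subsection{Formal consequences}

We use two standard properties of a finite-dimensional representation $W$. First, tensoring with $W$ on either side has exact left and right adjoints, and so preserves injectives and projectives. Second, $W$ is a summand of $W\ot W^\ast\ot W$. We also recall Baer's criterion, which follows from Zorn's lemma and local finiteness: $V$ is injective in $\Rep(G_q)$ once $\Hom_{G_q}(-,V)$ is exact on $\rep(G_q)$.

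\begin{theorem}\label{thm:frobenius}
For any semisimple $G$, the categories $\rep(G_q)$ and $\Rep(G_q)$ have enough projectives and injectives, and are Frobenius. The inclusion $\rep(G_q)\to\Rep(G_q)$ preserves and detects projectives and injectives.
\end{theorem}

\begin{proof}
Each finite-dimensional $W$ is a quotient of $W\ot\Pi^\ast\ot\Pi$, which is projective in $\Rep(G_q)$. So $\rep(G_q)$ has enough projectives, and these remain projective in $\Rep(G_q)$. By duality $\rep(G_q)$ has enough injectives, and these remain injective in $\Rep(G_q)$ by Baer's criterion. Detection is clear. If $W$ is projective in $\rep(G_q)$ then $W^\ast$ is injective, and hence so is the summand $W$ of $W\ot W^\ast\ot W$. The converse is symmetric, so $\rep(G_q)$ is Frobenius.

By Baer's criterion, any direct sum of finite-dimensional projectives is now both projective and injective in $\Rep(G_q)$. Every object $V$ is a quotient of such a sum. It also embeds in one: embed the socle of $V$, extend the map to $V$, and note that the socle is essential. So $\Rep(G_q)$ has enough projectives and injectives, and both classes consist of the summands of these sums.
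\end{proof}

In particular, each indecomposable projective in $\rep(G_q)$ has a simple head and a simple socle, and is determined by either one.

\begin{lemma}[{cf.\ \cite[\S 6.4]{egno15}}]\label{lem:head}
The head and socle of an indecomposable projective in $\rep(G_q)$ are isomorphic.
\end{lemma}

\begin{proof}
Let $D$ be the head of the injective hull $I$ of $\one$. For projective $R$, both $\dim\Hom(\one,R)$ and $\dim\Hom(R,D)$ count the summands of $R$ which are isomorphic to $I$. Replacing $R$ with $R\ot L^\ast$, for simple $L$, we obtain
\begin{equation}\label{eq:head}
\dim\Hom_{G_q}(L,R)=\dim\Hom_{G_q}(R,D\ot L).
\end{equation}
Sum over all indecomposable projectives $R$. The left side gives $1$, and the right side gives the length of $D\ot L$. In particular $D\ot D^\ast$ is simple. As it contains $\one$, we have $\dim D=1$. The weight of $D$ is then $\msc{W}$-invariant, so $D=\one$. The lemma now follows from \eqref{eq:head}.
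\end{proof}

\begin{theorem}\label{thm:steinberg}
Let $G$ be simply-connected. Then $S=\St$, and this representation is self-dual, projective, and injective in $\Rep(G_q)$.
\end{theorem}

\begin{proof}
By (Q5), $S$ is a summand of $S\ot S^\ast\ot S\cong\Pi\ot S^\ast$. So $S$ is projective, and hence injective. As a highest weight module it has simple head $L(\rho_l)$, and by Lemma \ref{lem:head} its socle is $L(\rho_l)$ as well. The socle therefore contains the line $S_{\rho_l}=kv_+$, which generates $S$. Thus $S=L(\rho_l)$. It is self-dual since its lowest weight is $-\rho_l$.
\end{proof}

\section{The Steinberg representation over the small quantum group}

We recall the construction of $\uq$ and identify the restriction of $\Pi=\St\ot\St$ to this algebra. The group $G$ is again an arbitrary semisimple group.

\subsection{Lusztig's Hopf subalgebra}

Fix a reduced expression $w_0=\sigma_{\alpha_1}\cdots\sigma_{\alpha_r}$, and put $w_j=\sigma_{\alpha_1}\cdots\sigma_{\alpha_j}$ for $1\leq j\leq r$. Put also $w'_j=w_j\sigma_{\alpha_j}$. The positive roots and their root vectors are
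\[
\gamma_j=w'_j(\alpha_j),\qquad E_{\gamma_j}=T_{w'_j}(E_{\alpha_j}),\qquad F_{\gamma_j}=T_{w'_j}(F_{\alpha_j}).
\]
Let $\mfk{v}_q^+$ (resp.\ $\mfk{v}_q^-$) be the subalgebra generated by the $E_\gamma$ (resp.\ $F_\gamma$) with $l_\gamma>1$. Let $\mathsf{K}$ be the finite group generated by the $K_\alpha$. We quote the following basis theorem, on which the definition of $\uq$ in \cite{negron} also rests.

\begin{theorem}[{\cite[Theorem 8.3]{lusztig90}, \cite[Theorems 5.2, 5.4]{lentner16}}]\label{thm:pbw}
Multiplication identifies $\mfk{v}_q^-\ot k\mathsf{K}\ot\mfk{v}_q^+$ with a Hopf subalgebra $\mfk{v}_q$ of $U_q$. The ordered monomials in the $E_\gamma$ (resp.\ $F_\gamma$), with exponents $0\leq m_\gamma<l_\gamma$, form a basis for $\mfk{v}_q^+$ (resp.\ $\mfk{v}_q^-$).
\end{theorem}

So $\mfk{v}_q^\pm$ is a connected graded algebra with extreme degree $\pm2\rho_l$ and dimension
\[
N=\prod_{\gamma\in\Phi^+}l_\gamma.
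\]
Its socle, as a left module over itself, is $1$-dimensional. Indeed, multiplication by $\sum_{g\in\mathsf{K}}g$ embeds the socle in the space of left integrals for the finite-dimensional Hopf algebra $k\mathsf{K}\cdot\mfk{v}_q^\pm$, and this space is a line \cite{ls69}.

\begin{proposition}\label{prop:free}
The module $\St$ is free of rank $1$ over $\mfk{v}_q^-$ with generator $v_+$, and free of rank $1$ over $\mfk{v}_q^+$ with generator $v_-$.
\end{proposition}

\begin{proof}
For simple $\alpha$, formula \eqref{eq:comm} gives $E_\alpha^{(l_\alpha-1)}F_\alpha^{(l_\alpha-1)}v_+=v_+$. So $F_\alpha^{l_\alpha-1}$ and $E_\alpha^{l_\alpha-1}$ are isomorphisms, in opposite directions, between the weight lines $\St_{\rho_l}$ and $\St_{\sigma_\alpha\rho_l}$. Conjugating by $T_{w'_j}$, we see that the $(l_{\gamma_j}-1)$-st powers of $F_{\gamma_j}$ and $E_{\gamma_j}$ are isomorphisms between the lines of weights $w'_j\rho_l$ and $w_j\rho_l$. Composing over all $j$ produces elements $\Lambda^\pm\in\mfk{v}_q^\pm$ of degree $\pm2\rho_l$ with
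\[
\Lambda^-v_+\neq0\quad\text{and}\quad\Lambda^+v_-\neq0.
\]
By their degrees, these elements span the socles of $\mfk{v}_q^\pm$. So they lie in every nonzero left ideal, and the action maps $\mfk{v}_q^\pm\to\St$, $x\mapsto xv_\mp$, are injective.

It remains to see that $\dim\St\leq N$. Let $\rho$ be the half-sum of $\Phi^+$. Then $\rho_l+\rho$ is the half-sum of the positive roots for $\mfk{g}^\ast$. By the denominator formula for $\mfk{g}^\ast$, the classical Weyl character of highest weight $\rho_l$ is
\[
\prod_{\gamma\in\Phi^+}\frac{e^{l_\gamma\gamma/2}-e^{-l_\gamma\gamma/2}}{e^{\gamma/2}-e^{-\gamma/2}}.
\]
This character has dimension $N$, and (Q6) applies.
\end{proof}

\subsection{The algebra $\uq$}

Consider the finite character groups
\[
\bar{A}=(X/X^\ast)^\vee\ \subseteq\ A=(X/2\cdot lQ)^\vee.
\]
The group $A$ acts on $\mfk{v}_q$ through the $Q$-grading. Let $v_q$ be the quotient of $\mfk{v}_q\rtimes A$ which identifies each $K_\nu$ with the character $q(\nu,-)\in A$. This is a finite-dimensional Hopf algebra with triangular decomposition $\mfk{v}_q^-\ot kA\ot\mfk{v}_q^+$. It acts on $G_q$-representations, compatibly with tensor products.

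Following \cite[\S\S 5.2, 6.3]{negron}, we define $\uq\subseteq v_q$ as the subalgebra generated by
\[
\mfk{v}_q^-,\qquad\bar{A},\qquad\text{and}\qquad\uq^+=\bigoplus_\nu K_\nu\cdot(\mfk{v}_q^+)_\nu.
\]
In \cite{negron} the algebra $\uq^+$ is specified by generators $K_\gamma E_\gamma$, where the $E_\gamma$ are homogeneous generators for $\mfk{v}_q^+$. This gives the same algebra.

\begin{lemma}[{cf.\ \cite[\S 6.4]{negron}}]\label{lem:ubar}
We have $\uq=\mfk{v}_q^-\cdot\uq^+\cdot k\bar{A}$ and $\Delta(\uq)\subseteq\uq\ot v_q$. The algebra $\uq$ is self-injective, so that $\Rep(\uq)$ is Frobenius.
\end{lemma}

\begin{proof}
For $\lambda\in X^\ast$, there is an automorphism $\tau_\lambda$ of $U_q$ which fixes $U_q^-$ and multiplies both $(U_q^+)_\nu$ and $K_\nu$ by the sign $q(\nu,\lambda)$. It induces an automorphism of $v_q$ with $\tau_\lambda(\xi)=\xi(\lambda)\xi$ for $\xi\in A$. Explicitly,
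\[
\tau_\lambda(y\xi x)=(\xi K_\nu)(\lambda)\cdot y\xi x\quad\text{for }y\in\mfk{v}_q^-,\ \xi\in A,\ x\in(\mfk{v}_q^+)_\nu.
\]
Since $K_\nu^2\in\bar{A}$, the subalgebra fixed by all $\tau_\lambda$ is $\mfk{v}_q^-\cdot k\bar{A}\cdot\uq^+=\mfk{v}_q^-\cdot\uq^+\cdot k\bar{A}$. This subalgebra is therefore $\uq$. The formulas for the coproduct give $(\tau_\lambda\ot\mathrm{id})\Delta=\Delta\tau_\lambda$, whence $\Delta(\uq)\subseteq\uq\ot v_q$.

The joint eigenspaces of the $\tau_\lambda$ are the subspaces $\xi\uq=\uq\xi$, for $\xi\in A/\bar{A}$. So $v_q$ is free over $\uq$ on both sides, and restriction to $\uq$ preserves injectives. The Hopf algebra $v_q$ is self-injective \cite{ls69}. Hence its summand $\uq$ is an injective $\uq$-module.
\end{proof}

For a $\uq$-module $M$ and $W$ in $\rep(G_q)$, the coproduct now makes $M\ot W$ into a $\uq$-module. Evaluation and coevaluation for $W$ provide an adjunction
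\begin{equation}\label{eq:adj}
\Hom_{\uq}(M\ot W,M')\cong\Hom_{\uq}(M,M'\ot W^\ast).
\end{equation}

\subsection{Restricting the Steinberg square}

\begin{proposition}[{cf.\ \cite[\S 2.2]{gk18}}]\label{prop:res}
Evaluation at $p$ is an isomorphism $\Hom_{\uq}(\Pi,V)\cong V^\phi$, for each $V$ in $\Rep(G_q)$. Furthermore, restriction to $\uq$ preserves projectives.
\end{proposition}

\begin{proof}
Let $1_0\in k\bar{A}$ be the idempotent for the trivial representation of $\bar{A}$. The map $\uq1_0\to\Pi$, $b\mapsto bp$, is surjective by Proposition \ref{prop:free} and Lemma \ref{lem:generate}. Its source has dimension at most $N^2=\dim\Pi$, by Lemma \ref{lem:ubar}. So $\Pi\cong\uq1_0$ is projective over $\uq$, and $\Hom_{\uq}(\Pi,V)\cong1_0V=V^\phi$.

By \eqref{eq:adj}, each $\Pi\ot W$ with $W$ finite-dimensional is also projective over $\uq$. Since $\St$ is self-dual, $\Pi$ surjects onto $\one$. So every projective in $\Rep(G_q)$ is a summand of a direct sum of such products.
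\end{proof}

\section{Normality and detection of projectives}

We show that the $\uq$-invariants in a $G_q$-representation form a semisimple subrepresentation. This yields the converse to Proposition \ref{prop:res}.

\subsection{Simples with trivial restriction}

\begin{lemma}[{cf.\ \cite[Proposition 35.3.2]{lusztig93}}]\label{lem:classical}
Let $\mu\in X^\ast$ be dominant. Then $\uq$ acts trivially on $L(\mu)$, and $L(\mu)=L(\mu)^\phi$ is the simple $\mfk{g}^\ast$-module of highest weight $\mu$.
\end{lemma}

\begin{proof}
Note that $\gamma\notin lQ$ whenever $\gamma$ is a root with $l_\gamma>1$. This is clear for simple roots, and $lQ$ is $\msc{W}$-stable.

We claim that all weights of $L(\mu)$ lie in $\mu+lQ$. If not, let $\lambda$ be maximal among the weights outside of this coset. By maximality and (Q2), there is a nonzero vector $F_\alpha v$ of weight $\lambda$, where $l_\alpha>1$ and $v$ has weight $\lambda+\alpha\in\mu+lQ$. By maximality again, $e_\beta F_\alpha v=0$ for all simple $\beta$, and $E_\beta v=0$ when $l_\beta>1$. For the latter $\beta$ we find
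\[
E_\beta F_\alpha v=\delta_{\alpha\beta}\,[\langle\lambda+\alpha,\alpha^\vee\rangle]_{q_\alpha}\,v=0,
\]
since $l_\alpha$ divides $\langle\lambda+\alpha,\alpha^\vee\rangle$. So $F_\alpha v$ is a highest weight vector of weight $\lambda\neq\mu$, which contradicts simplicity.

By the claim, $\bar{A}$ acts trivially on $L(\mu)$, and $E_\gamma$ and $F_\gamma$ act as zero when $l_\gamma>1$. Moreover $L(\mu)=L(\mu)^\phi$ is generated from its highest weight vector by the $f_\alpha$. It is thus a finite-dimensional highest weight module for $\mfk{g}^\ast$, and so is simple.
\end{proof}

\subsection{Normality by a dimension count}

\begin{proposition}\label{prop:normal}
For any $V$ in $\Rep(G_q)$, the invariants $V^{\uq}$ form a semisimple $G_q$-subrepresentation.
\end{proposition}

\begin{proof}
We may assume $V$ is finite-dimensional. The property in question passes to subrepresentations, and $V$ embeds in $V\ot\Pi$. So it suffices to treat $V\ot\Pi$. Since $\Pi$ is self-dual, \eqref{eq:adj} and Proposition \ref{prop:res} give
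\[
\dim(V\ot\Pi)^{\uq}=\dim\Hom_{\uq}(\Pi,V)=\dim V^\phi.
\]
On the other hand, for dominant $\mu\in X^\ast$, Proposition \ref{prop:represent} gives
\[
\Hom_{G_q}(L(\mu),V\ot\Pi)\cong\Hom_{G_q}(\Pi,L(\mu)^\ast\ot V)\cong\big((L(\mu)^\ast\ot V)^\phi\big)^{\mfk{g}^\ast}.
\]
The weights of $L(\mu)$ lie in $X^\ast$, so the $\mfk{g}^\ast$-modules $(L(\mu)^\ast\ot V)^\phi$ and $(L(\mu)^\phi)^\ast\ot V^\phi$ have the same character. The dimension of the above space is therefore the multiplicity $[V^\phi:L(\mu)^\phi]$.

Let $M\subseteq V\ot\Pi$ be the sum of all simple subrepresentations with highest weight in $X^\ast$. By Lemma \ref{lem:classical} we have $M\subseteq(V\ot\Pi)^{\uq}$, and
\[
\dim M=\sum_\mu\,[V^\phi:L(\mu)^\phi]\cdot\dim L(\mu)^\phi=\dim V^\phi.
\]
Hence $M=(V\ot\Pi)^{\uq}$.
\end{proof}

\subsection{Conclusions}

\begin{theorem}\label{thm:restriction}
Let $G$ be semisimple and $q$ be of any finite order.
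\begin{enumerate}
\item The category $\Rep(\uq)$ is Frobenius.
\item An object $V$ in $\Rep(G_q)$ is projective (equivalently, injective) exactly when its restriction to $\uq$ is projective (equivalently, injective).
\item If $G$ is simply-connected, then $\St$ is simple, projective, and injective over $\uq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point (1) is in Lemma \ref{lem:ubar}, and the forward implication in (2) is in Proposition \ref{prop:res}. Suppose conversely that $V$ is injective over $\uq$. Then
\[
W\mapsto\Hom_{\uq}(W,V)=(V\ot W^\ast)^{\uq}
\]
is an exact functor on $\rep(G_q)$. By Proposition \ref{prop:normal} it takes values in semisimple $G_q$-representations, so it remains exact after taking $G_q$-invariants. Thus $\Hom_{G_q}(-,V)$ is exact on $\rep(G_q)$, and $V$ is injective by Baer's criterion.

In (3) only simplicity remains. By Proposition \ref{prop:free}, the socle of $\St$ over $\mfk{v}_q^-$ is the line $kv_-$. So any nonzero $\uq$-submodule contains $v_-$, and hence contains $\uq^+v_-=\mfk{v}_q^+v_-=\St$.
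\end{proof}

This completes the proofs of the results from the introduction. Steinberg's decomposition, which is also obtained in \cite{negron}, now follows quickly. Call $\lambda\in P$ \emph{restricted} if $0\leq\langle\lambda,\alpha^\vee\rangle<l_\alpha$ for all $\alpha\in\Delta$. Each dominant weight is uniquely a sum $\mu+\lambda$ with $\mu\in P^\ast$ dominant and $\lambda$ restricted.

\begin{corollary}[{cf.\ \cite[Theorem 7.4]{lusztig89}, \cite[\S 8]{negron}}]
Let $G$ be simply-connected, $\lambda$ be restricted, and $\mu\in P^\ast$ be dominant. Then $L(\lambda)$ is simple over $\uq$, and $L(\mu)\ot L(\lambda)\cong L(\mu+\lambda)$.
\end{corollary}

\begin{proof}
By $\msc{W}$-stability of weights, the $f_\alpha$ kill the highest weight vector in $L=L(\lambda)$, and the $e_\alpha$ kill the lowest. Proposition \ref{prop:free} implies
\[
U_q^-=\mfk{v}_q^-\oplus\sum_\alpha U_q^-f_\alpha\quad\text{and}\quad U_q^+=\mfk{v}_q^+\oplus\sum_\alpha U_q^+e_\alpha.
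\]
So these two vectors generate $L$ over $\mfk{v}_q^-$ and $\mfk{v}_q^+$, respectively. The same applies to $L^\ast=L(-w_0\lambda)$, so by duality the socle of $L$ over $\mfk{v}_q^-$ is the lowest weight line. Simplicity over $\uq$ follows just as for $\St$.

By Lemmas \ref{lem:ubar} and \ref{lem:classical}, $\uq$ acts on $L(\mu)\ot L$ through the second factor. So a nonzero $G_q$-subrepresentation $M$ restricts to a sum of copies of $L$. By Proposition \ref{prop:normal}, the multiplicity space $(M\ot L^\ast)^{\uq}$ is a nonzero subrepresentation of $(L(\mu)\ot L\ot L^\ast)^{\uq}\cong L(\mu)$. It is therefore all of $L(\mu)$, and $M=L(\mu)\ot L$.
\end{proof}

\subsection{Remarks on the literature}\label{sect:history}

The theorems above are those of Negron \cite{negron}, and at odd order they originate in \cite{pw91,apw91,apw92}. The recent treatment of Losev, Tsymbaliuk, and Vu \cite[\S 7]{ltv26} also passes through projectivity of $\St$ over a torally extended small quantum group. For the approach via linkage, see Andersen \cite{andersen03} and McGerty \cite[\S 6]{mcgerty10}.

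The contraction $V\mapsto V^\phi$ is not new. It comes from Lusztig's splitting of quantum Frobenius \cite[Chapter 35]{lusztig93}, was used by Littelmann \cite{littelmann98}, and was constructed for the modified algebra by McGerty \cite{mcgerty07}. The two-coloring which removes the signs is from \cite[\S 33.2]{lusztig93}. The direct proof of Proposition \ref{prop:contraction} rests on the classical observation that Serre relations are automatic on finite-dimensional modules.

The closest precedent for our approach is a theorem of Donkin, published by Gros and Kaneda \cite[\S 2]{gk18}. For a reductive group in characteristic $p$, it identifies the contraction of $V$ with the untwisted invariants of the Frobenius kernel in $\St\ot\St\ot V$. The isomorphism $\Pi\cong\uq1_0$ in Proposition \ref{prop:res} is the quantum form of his lemma there. McGerty \cite{mcgerty10} likewise relates contraction to tensor products with $\St$. Both works start from the known properties of $\St$ and draw conclusions about contraction. Our contribution is to run the argument in the other direction, and so obtain projectivity and simplicity of $S$, as well as normality, from complete reducibility over $\mfk{g}^\ast$.

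Several supporting steps are borrowed as well. The presentation of $\Pi$ is a special case of Lusztig's presentation for the product of a highest and a lowest weight module. Lemma \ref{lem:head} is the usual argument with the distinguished invertible object \cite[\S 6.4]{egno15}. The use of integrals to bound the socle of $\mfk{v}_q^\pm$, and the final passage from normality to detection of projectives, follow \cite{negron}.

\end{document}
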